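\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hD}{\hat{\Delta}}

\begin{document}

\title[Rigidity on a Weyl Chamber]
{Rigidity of Discrete Laplacians on a Weyl Chamber: A Converse to Macdonald's Orthogonality Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Macdonald's polynomials are triangular in the dominance order and yet mutually orthogonal. We ask which weight functions on the Weyl alcove have this property. Equivalently, we ask when the associated pseudo Laplacians on the Weyl chamber are difference operators with the range prescribed by the dominance order. For every root system, a weight of Szeg\H{o} class with this property is shown to factorize over the roots. For the simply laced root systems we find all smooth positive solutions: in rank at least three they are Macdonald's weights, and in rank two there is one further two-parameter family. As an application, we show that locality forces the scattering to factorize and, for simply laced systems of rank at least three, fixes the scattering matrix up to two constants.
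\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}
It is an old principle that a one-dimensional particle system with sufficiently many local conservation laws scatters in a factorized manner \cite{kul,rui-sch}. Such systems are also expected to be rare. For Calogero-Moser and Ruijsenaars-Schneider systems this expectation is confirmed by classification theorems in which the commuting integrals are assumed to have a special form, and the unknown potentials are found from a functional equation \cite{bru-cal,bya-bra,osh-sek}.

On a lattice, commuting integrals are easy to produce. Ruijsenaars \cite{rui} (for type $A$) and van Diejen \cite{die:scattering} (for all root systems) started from a weight function on the Weyl alcove that is a product of one-dimensional $c$-functions. They orthogonalized the symmetric monomials and read the resulting recurrence relations as eigenvalue equations for commuting \emph{pseudo Laplacians} on the cone of dominant weights. The scattering of these operators factorizes, whatever the analytic $c$-functions are.

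What is hard to obtain is locality. The dominance order is only a partial order, so the Gram-Schmidt process requires a linear refinement. In general the polynomials depend on this choice, and the pseudo Laplacians need not have finite range. They become difference operators when the dominance order itself suffices, that is, when polynomials with incomparable leading weights happen to be orthogonal \cite[Proposition 3.2]{die:scattering}. We call such a weight function \emph{local}. Macdonald's existence theorem \cite{mac:symmetric,mac:orthogonal} says that his $(q,t)$-weights are local. This raises two questions. Is factorization, which is the hypothesis in \cite{rui,die:scattering}, a consequence of locality? And are there local weights other than Macdonald's?

The present paper answers the first question for all root systems, and the second for smooth positive weights on the simply laced ones. More precisely, we prove that a local weight with integrable logarithm is a product of one-dimensional factors, one for each positive root (Theorem \ref{fac:thm}). We then prove that for $A_N$ ($N\geq3$), $D_N$, $E_6$, $E_7$ and $E_8$ the only smooth positive local weights are those of Macdonald (Theorem \ref{rig:thm}). No product form, difference equation or analyticity is assumed. For $A_2$ this converse to Macdonald's theorem is false, and we determine all the exceptions. For multiply laced root systems we obtain a partial classification only (Corollary \ref{multi:cor}).

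The closest earlier result known to us is due to Kerov \cite{ker}. He worked in infinitely many variables, with scalar products assumed to be diagonal and multiplicative on the power sums, and singled out Macdonald's scalar product and its limits by means of the Feldheim-Lanzewizky theorem. In our setting the rank is fixed and the weight is an arbitrary function of all the variables.

The proof has two parts. The first uses prediction theory in the manner of Helson and Lowdenslager \cite{hel-low}. Locality implies that the weight is the squared modulus of an outer function on a polydisc; a link of this kind between extra orthogonality relations and stable factorization was found in two variables by Geronimo and Woerdeman \cite{ger-woe}. Weyl-group invariance then forces the product form. The second part concerns the polynomials attached to a single ray of the dominant cone. We compare them with the plane wave approximations of \cite{rui,die:asymptotic}, using a multivariate version of the Marchenko equation for orthogonal polynomials \cite{ger-cas}. The first correction to the plane waves violates triangularity unless the $c$-function obeys a $q$-difference equation.

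The paper is arranged as follows. Section \ref{sec2} defines local weights, and Section \ref{sec3} states the main theorems. Factorization is proved in Section \ref{sec4}. The $q$-difference equation is derived in Section \ref{sec5}, which settles the ranks $N\geq 3$. Section \ref{sec6} treats rank two, and Section \ref{sec7} gives the application to scattering. An index of notations is appended.

We end this introduction with the smallest case. Let $\hD$ be a smooth positive symmetric function on the torus $|x_0|=|x_1|=|x_2|=1$, $x_0x_1x_2=1$, and orthogonalize the symmetric monomials with respect to $\hD\prod_{i<j}|x_i-x_j|^2$. The outcome is the same for all linear refinements of the dominance order if and only if $\hD$ is proportional to $\prod_{i\neq j}c(x_i/x_j)^{-1}$, with
\[
c(z)=\prod_{m\geq0}\frac{1-tq^mz}{1-q^{m+1}z}\qquad\text{or}\qquad c(z)=(1-t_1z)(1-t_2z).
\]
Here all parameters lie in the open unit disc, $q$ and $t$ are real, and $t_1,t_2$ are real or complex conjugate. The exception has a simple origin. In rank $N$ we find that $\kappa(z)=(1-qz)c(z)/c(qz)$ is a polynomial for some $q$, and that
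\[
(N-1)\deg\kappa\leq N .
\]
For $N\geq3$ this makes $\kappa$ linear, which is Macdonald's case. For $N=2$ a quadratic $\kappa$ is not yet excluded, and a calculation to third order shows that it occurs precisely when $q=0$.

\section{Local Weight Functions}\label{sec2}
We follow the conventions of \cite{die:scattering}, except that Weyl-group invariant functions on the alcove are viewed as functions on a torus.

\subsection{Polynomials on the Weyl Alcove}\label{sec2.1}
Let $\R$ be an irreducible crystallographic root system of rank $N$ in a Euclidean space $\mathbf E$. It has Weyl group $W$, longest element $w_0$, simple roots $\alpha_1,\ldots,\alpha_N$ and fundamental weights $\omega_1,\ldots,\omega_N$. The root and weight lattices are $\cQ$ and $\cP$. We write $\cQ^+$ for the semigroup spanned by the simple roots and $\cP^+$ for the dominant weights. The dominance order is given by $\lambda\geqslant\mu\Leftrightarrow\lambda-\mu\in\cQ^+$. Put $\R_0=\{\alpha\in\R\mid 2\alpha\notin\R\}$ and $\R_1=\{\alpha\in\R\mid \alpha/2\notin\R\}$; both equal $\R$ unless $\R=BC_N$.

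The functions $e^\lambda(\xi)=e^{i\langle\lambda,\xi\rangle}$, $\lambda\in\cP$, are the characters of the torus $\mathbf T=\mathbf E/2\pi\cQ^\vee$. Integrals over tori are taken with respect to the normalized Haar measure. The \emph{exponents} of an integrable function are the $\lambda$ at which its Fourier coefficient is nonzero. We set
\[
m_\lambda=\sum_{\nu\in W\lambda}e^\nu\quad(\lambda\in\cP^+),\qquad |\delta|^2=\prod_{\alpha\in\R_0^+}|1-e^{\alpha}|^2 .
\]

A \emph{weight} is a $W$-invariant function $\hD\geq0$ on $\mathbf T$ such that $\Delta=\hD|\delta|^2$ and $\log\Delta$ are integrable (Szeg\H{o}'s condition). It is called \emph{regular} if $\hD$ is $C^\infty$ and strictly positive on $\mathbf T$. A weight defines the inner product $(f,g)=\int f\bar g\,\Delta$. For $\lambda\in\cP^+$, let $p_\lambda$ be the unique polynomial with
\begin{equation}\label{plambda}
p_\lambda=m_\lambda+\sum_{\mu\in\cP^+,\ \mu<\lambda}c_{\lambda\mu}m_\mu,\qquad (p_\lambda,m_\mu)=0\quad\text{for }\mu<\lambda .
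\end{equation}
We call the weight \emph{local} if $(p_\lambda,p_\mu)=0$ for all $\lambda\neq\mu$.

\subsection{Pseudo Laplacians}\label{sec2.2}
By a \emph{refinement} we mean a linear order on $\cP^+$ that extends the dominance order and has finite initial segments. Given a refinement, the Gram-Schmidt process turns the monomials $m_\lambda$ into an orthonormal basis $P_\lambda$. The pseudo Laplacians of \cite{die:scattering} act in $l^2(\cP^+)$ by
\[
L_r\phi_\lambda=\sum_{\mu\in\cP^+}(m_{\omega_r}P_\lambda,P_\mu)\,\phi_\mu,\qquad r=1,\ldots,N .
\]
They commute for every weight.

\begin{proposition}[Locality]\label{loc:prp}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The weight is local.
\item[(ii)] For $\lambda,\mu\in\cP^+$ one has $(p_\lambda,e^\mu)=0$ unless $\mu\geqslant\lambda$.
\item[(iii)] The basis $P_\lambda$ does not depend on the refinement.
\item[(iv)] For some refinement with least element $0$, each $L_r$ couples $\lambda$ only to points $\mu$ with $w_0\omega_r\leqslant\mu-\lambda\leqslant\omega_r$.
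\end{itemize}
\end{proposition}
\begin{proof}
The number $(p_\lambda,e^\mu)$ is a positive multiple of $(p_\lambda,m_\mu)$, and the $m_\nu$ and the $p_\nu$ with $\nu\leqslant\mu$ span the same space. This gives (i)$\Leftrightarrow$(ii).

If (i) holds, then $P_\lambda=p_\lambda/\|p_\lambda\|$ for every refinement. So (iii) holds, and (iv) follows from triangularity and $\overline{m_{\omega_r}}=m_{-w_0\omega_r}$.

For each $\lambda$ there is a refinement in which the predecessors of $\lambda$ are exactly the $\mu<\lambda$. Hence (iii) implies that $P_\lambda$ is proportional to $p_\lambda$, which gives (i).

Finally assume (iv). Then $P_0$ is constant, so for $\lambda=\sum k_r\omega_r$ the product $\prod m_{\omega_r}^{k_r}$ lies in the span of the $P_\mu$ with $\mu\leqslant\lambda$. This product equals $m_\lambda$ plus lower monomials. By a dimension count, the $m_\mu$ and the $P_\mu$ with $\mu\leqslant\lambda$ span the same space. So again $P_\lambda$ is proportional to $p_\lambda$.
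\end{proof}

\subsection{Macdonald's Weights}\label{sec2.3}
Let $\R$ be simply laced and write $(z;q)_\infty=\prod_{m\geq0}(1-zq^m)$. Macdonald \cite{mac:orthogonal} proved that the weight $\prod_{\alpha\in\R}c(e^\alpha)^{-1}$ with
\begin{equation}\label{mac-c}
c(z)=\frac{(tz;q)_\infty}{(qz;q)_\infty}
\end{equation}
is local for $0<q,t<1$. For this weight $(p_\lambda,p_\mu)$ is a real-analytic function of $(q,t)\in(-1,1)^2$. The weight is therefore local on the whole square.

\section{Classification of the Local Weights}\label{sec3}
We now state the main results. Their proofs occupy Sections \ref{sec4}--\ref{sec6}.

\subsection{Factorization}
By a \emph{$c$-function} we mean a function $c$ that is holomorphic in the open unit disc, $C^\infty$ and zero-free on the closed disc, real on the real axis, and normalized by $c(0)=1$.

\begin{theorem}[Factorization]\label{fac:thm}
Let $\hD$ be a local weight for an irreducible root system $\R$. Then
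\begin{equation}\label{logfac}
\log\hD(\xi)=\sum_{\alpha\in\R_1^+}\varphi_{|\alpha|}(\langle\alpha,\xi\rangle)\quad\text{almost everywhere},
\end{equation}
where the $\varphi_{|\alpha|}$ are even, $2\pi$-periodic and integrable over a period. If $\hD$ is regular, then there are $c$-functions $c_{|\alpha|}$ and a constant $h>0$ such that
\begin{equation}\label{cfac}
\hD=h\prod_{\alpha\in\R_1^+}|c_{|\alpha|}(e^{-\alpha})|^{-2}.
\end{equation}
\end{theorem}

For a connected set $J$ of nodes of the Dynkin diagram, let $\R_J$ be the subsystem spanned by the $\alpha_j$, $j\in J$.

\begin{proposition}[Parabolic Reduction]\label{levi:prp}
If the regular weight \eqref{cfac} is local for $\R$, then $\prod_{\alpha\in\R_1^+\cap\R_J}|c_{|\alpha|}(e^{-\alpha})|^{-2}$ is a local weight for $\R_J$.
\end{proposition}

\subsection{Rigidity}

\begin{theorem}[Converse to Macdonald's Theorem]\label{rig:thm}
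Let $\R$ be irreducible and simply laced, of rank $N\geq2$. A regular weight $\hD$ is local if and only if
\[
\hD=h\prod_{\alpha\in\R}c(e^{\alpha})^{-1},\qquad h>0,
\]
where either
\begin{itemize}
\item[(a)] $c(z)=(tz;q)_\infty/(qz;q)_\infty$ with $q,t\in(-1,1)$, or
\item[(b)] $\R=A_2$ and $c$ is a real quadratic polynomial with $c(0)=1$ and no zeros in the closed unit disc.
\end{itemize}
\end{theorem}

Combining this theorem with Proposition \ref{levi:prp} gives the following.

\begin{corollary}[Multiply Laced Systems]\label{multi:cor}
Let \eqref{cfac} be a regular local weight. If $\R$ is $B_N$, $C_N$ or $BC_N$ with $N\geq4$, then the $c$-function of the roots $\pm e_i\pm e_j$ is of the form (a). The same $c$-function for $N=3$, and both $c$-functions for $F_4$, are of the form (a) or are quadratic polynomials.
\end{corollary}

\begin{note}
\emph{i.} The remaining $c$-function need not be rigid. For $BC_N$, let the $c$-function of the roots $\pm e_i\pm e_j$ be $1$ and let the other one be arbitrary. Slater determinants of one-variable orthogonal polynomials then give a triangular orthogonal basis. We do not classify the multiply laced case completely.
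\end{note}

\begin{note}
\emph{ii.} Regularity cannot be dropped from Theorem \ref{rig:thm}. The Heckman-Opdam weights $\Delta=|\delta|^{2k}$, $k>0$, which are limits of Macdonald's weights, are local as well \cite{hec}. They are covered by Theorem \ref{fac:thm}.
\end{note}

\section{Szeg\H{o} Analysis}\label{sec4}
Put $z_j=e^{-\alpha_j}$. The square-integrable functions on $\mathbf T$ with exponents in $-\cQ^+$ form the Hardy space $H^2$ of the polydisc in the variables $z_1,\ldots,z_N$. We denote the Poisson integral at a point $z$ of the polydisc by $\mathrm P_z$. We shall use the inequality $\log|f(z)|\leq \mathrm P_z[\log|f|]$ for $f\in H^2$ \cite[Chapter 3]{rud}.

For any weight, $e^{-\lambda}p_\lambda$ is a polynomial in $z_1,\ldots,z_N$ with constant term $1$, and
\begin{equation}\label{bound}
\|p_\lambda\|^2\leq\|m_\lambda\|^2\leq|W|^2\int\Delta .
\end{equation}

\subsection{Proof of Theorem \ref{fac:thm}}\label{sec4.1}
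Let $\lambda=n(\omega_1+\cdots+\omega_N)$. By \eqref{bound}, a subsequence of $e^{-\lambda}p_\lambda$ converges weakly in $L^2(\Delta)$ to some $F$ as $n\to\infty$. For fixed $\beta\in\cP$ and large $n$ the weight $\lambda+\beta$ is dominant. So Proposition \ref{loc:prp}(ii) shows that $F\Delta$ has its exponents in $\cQ^+$.

By Mazur's lemma, $F$ is the norm limit in $L^2(\Delta)$ of polynomials $G_n(z)$ with $G_n(0)=1$. The functions $F\Delta\overline{G_n}$ have exponents in $\cQ^+$ and converge in $L^1$ to $|F|^2\Delta$. This limit is real, so it is a constant $h$. Since $\int\log|G_n|\geq0$, Jensen's inequality gives
\[
h=\lim\int|G_n|^2\Delta\geq\exp\int\log\Delta>0 .
\]
Put $D=1/F=\bar F\Delta/h$. Its exponents lie in $-\cQ^+$, and
\begin{equation}\label{cyclic}
\Delta=h|D|^2,\qquad D\in H^2,\qquad G_nD\to1\ \text{ in }H^2 .
\end{equation}
In particular $D(0)=1$. At each point $z$ of the polydisc we have $G_n(z)D(z)\to1$, and
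\[
\log|G_n(z)|+\mathrm P_z[\log|D|]\leq \mathrm P_z[\log|G_nD|]\leq\log \mathrm P_z[|G_nD|]\to0 .
\]
Hence $\mathrm P_z[\log|D|]\leq\log|D(z)|$, so equality holds. The Poisson integral of $\log\Delta$ is thus the real part of the holomorphic function $\log h+2\log D$. It follows that the exponents of $\log\Delta$ lie in $\cQ^+\cup(-\cQ^+)$.

Let $\beta\neq0$ be such an exponent. By $W$-invariance its whole orbit lies in $\cQ^+\cup(-\cQ^+)$. The orbit sums to zero, so it meets both cones. Some simple reflection $s_j$ therefore maps a point $\beta'\in\cQ^+$ of the orbit into $-\cQ^+$. Since $s_j$ changes only the coefficient of $\alpha_j$, the point $\beta'$ is a multiple of $\alpha_j$. Thus $\beta$ is an integer multiple of a root in $\R_1$.

The exponents of $\log|\delta|^2$ are of the same kind, and hence so are those of $\log\hD$. Averaging $\log\hD$ over the kernel of $e^\alpha$ extracts the exponents in $\mathbb Z\alpha$. This gives \eqref{logfac}, once the constant term is shared among the roots. Evenness, and dependence on $|\alpha|$ only, follow from $W$-invariance.

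If $\hD$ is regular, the Fourier coefficients $\varphi_{|\alpha|,k}$ of $\varphi_{|\alpha|}$ are real and rapidly decreasing. Then \eqref{cfac} holds with $c_{|\alpha|}(z)=\exp(-\sum_{k\geq1}\varphi_{|\alpha|,k}z^k)$. \qed

\smallskip
In the regular case, comparison of the Taylor coefficients of the logarithms gives
\begin{equation}\label{Dexp}
D=\prod_{\alpha\in\R_0^+}(1-e^{-\alpha})\prod_{\alpha\in\R_1^+}c_{|\alpha|}(e^{-\alpha})^{-1}.
\end{equation}

\subsection{Proof of Proposition \ref{levi:prp}}\label{sec4.2}
Let $W_J$ and $\cQ_J$ be the Weyl group and the root lattice of $\R_J$. Let $D_J$ be obtained from $D$ by setting $z_j=0$ for $j\notin J$. By \eqref{Dexp}, $|D_J|^2$ is the density of the weight in the proposition.

Fix $\lambda\in\cP^+$ and put $\eta=\sum_{j\notin J}\omega_j$. By \eqref{bound}, the functions $K_n=De^{-\lambda-n\eta}p_{\lambda+n\eta}$ are bounded in $H^2$. Let $K$ be the weak limit of a subsequence. For $\mu\in\cP$, let $\mu^J$ be the point of $W_J\mu$ that is dominant for $\R_J$. Then
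\[
h\int K_n\overline{De^{\mu-\lambda}}=(p_{\lambda+n\eta},e^{\mu^J+n\eta}),
\]
and $\mu^J+n\eta$ is dominant for large $n$. Locality gives
\begin{equation}\label{Korth}
\int K\,\overline{De^{\mu-\lambda}}=0\qquad\text{unless }\mu^J\geqslant\lambda .
\end{equation}
In particular, $K$ is orthogonal to $De^{-\beta}$ for every $\beta\in\cQ^+\setminus\cQ_J$. This set of $\beta$ is stable under addition of elements of $\cQ^+$. By \eqref{cyclic}, $K$ is therefore orthogonal to $e^{-\beta}$ for the same $\beta$. So $K$ depends only on the $z_j$ with $j\in J$.

Setting $z_j=0$ for $j\notin J$ in $K_n$ gives $D_Je^{-\lambda}p^{(n)}$. Here $p^{(n)}$ is $W_J$-invariant, has its exponents in $\lambda-(\cQ^+\cap\cQ_J)$, and contains $e^\lambda$ with coefficient $1$. These conditions confine the exponents to a finite set independent of $n$. As $D_J(0)=1$, the $p^{(n)}$ converge along our subsequence to a polynomial $p$ of the same form, and $K=D_Je^{-\lambda}p$.

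For $\mu\in\lambda+\cQ_J$ we may replace $D$ by $D_J$ in \eqref{Korth}. This gives $\int p\,e^{-\mu}|D_J|^2=0$ unless $\mu^J\geqslant\lambda$. Now project the exponents onto the span of $\R_J$. Every dominant weight of $\R_J$ is the projection of some $\lambda\in\cP^+$, and weights that are not congruent modulo $\cQ_J$ are automatically orthogonal. We have thus verified condition (ii) of Proposition \ref{loc:prp} for $\R_J$. \qed

\section{The $q$-Difference Equation for the $c$-Function}\label{sec5}
In this section $\R=A_N$ with $N\geq2$, and $c(z)=\sum c_nz^n$ is a $c$-function. We lift symmetric functions on $\mathbf T$ to homogeneous functions on the torus $|x_0|=\cdots=|x_N|=1$, and multiply them by the Vandermonde product of $x_0,\ldots,x_N$. We then deal with antisymmetric functions and the inner product
\[
\langle F,G\rangle=\int F\bar G\,\hD,\qquad \hD=\prod_{0\leq i<j\leq N}|c(x_i/x_j)|^{-2}.
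\]
Its norm is equivalent to the unweighted norm $\|\cdot\|_2$.

We write $x=(x_1,\ldots,x_N)$ and $v(x)=\prod_{1\leq i<j\leq N}(x_i-x_j)$. The coefficient of $x_0^k$ in $f$ is denoted by $[f]_k$, and $[f]_{\leq k}=\sum_{l\leq k}x_0^l[f]_l$. Let $\mathcal A_L$ be the space of antisymmetric Laurent polynomials in which every variable occurs only with exponents greater than $-L$.

\subsection{The Marchenko Equation}\label{sec5.1}
Let $\mathcal G$ be the space of square-integrable functions $g(x_0;x)$ that are homogeneous of degree $N(N-1)/2$, are antisymmetric in $x$, and satisfy $[g]_{\leq0}=g$. Put $C=\prod_{j=1}^Nc(x_0/x_j)$, and let $\tau_j$ be the transposition of $x_0$ and $x_j$. For $L\geq1$ and $g\in\mathcal G$ we define
\begin{equation}\label{KE}
\cK_Lg=C^{-1}\sum_{j=1}^N(x_0/x_j)^L\,\tau_j(Cg),\qquad \cE_Lg=x_0^{-L}C\,(g-\cK_Lg).
\end{equation}
Thus $\cE_Lg=(1-\sum_j\tau_j)(x_0^{-L}Cg)$ is antisymmetric in all $N+1$ variables. It is clear from \eqref{KE} that for fixed $g$ and $k$,
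\begin{equation}\label{small}
\|[\cK_Lg]_{\leq k}\|_2\to0\qquad\text{as }L\to\infty .
\end{equation}

\begin{lemma}\label{dual:lem}
For $g\in\mathcal G$, the function $\cE_Lg$ is orthogonal to $\mathcal A_L$.
\end{lemma}
\begin{proof}
For $G\in\mathcal A_L$ we have $\langle\cE_Lg,G\rangle=(N+1)\int x_0^{-L}g\,\bar G\,C\hD$. The product $C\hD$ equals $1/\bar C$ times a function independent of $x_0$. So the integrand contains only negative powers of $x_0$.
\end{proof}

For the rest of this section we assume that $\hD$ is local. Let $F_L$ be the antisymmetric polynomial corresponding to $p_\lambda$ with $\lambda=(L-1)\omega_N$, lifted so that its leading exponents are $(N-1,\ldots,1,0,-L)$. After a choice of sign it has the following properties:
\begin{itemize}
\item[(F1)] all exponents in $F_L$ lie between $-L$ and $N-1$, and $[F_L]_{-L}=v$;
\item[(F2)] $F_L$ is orthogonal to $\mathcal A_L$.
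\end{itemize}
The first is the triangularity in \eqref{plambda}. The second is Proposition \ref{loc:prp}(ii), since a weight that dominates $\lambda$ cannot have a larger last coordinate.

Let $\Pi$ be the projection, acting on functions of $x$, that deletes the monomials all of whose exponents are at most $N-1$. The next estimate concerns approximate solutions of the Marchenko equation $g=v+[\cK_Lg]_{\leq0}$.

\begin{proposition}[Obstruction]\label{obs:prp}
There is a constant $B$, depending only on $c$ and $N$, such that for all $L,k\geq1$ and $g\in\mathcal G$,
\[
\|\Pi[\cK_Lg]_k\|_2\leq B\,\|g-v-[\cK_Lg]_{\leq0}\|_2 .
\]
\end{proposition}
\begin{proof}
The function $R=F_L-\cE_Lg$ is homogeneous, antisymmetric and orthogonal to $\mathcal A_L$. Let $R'$ be the sum of its terms that have some exponent $\leq-L$. Then $R-R'\in\mathcal A_L$, so $\langle R,R\rangle\leq\langle R',R'\rangle$. By antisymmetry, $\|R'\|_2^2\leq(N+1)\|[x_0^LR]_{\leq0}\|_2^2$.

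The function $C$ contains only nonnegative powers of $x_0$, and $[C]_0=1$. Hence (F1) gives
\[
[x_0^LR]_{\leq0}=\bigl[C\,(v-g+[\cK_Lg]_{\leq0})\bigr]_{\leq0}.
\]
So $\|R\|_2$ is at most a constant times $\|g-v-[\cK_Lg]_{\leq0}\|_2$. For $k\geq1$ we have
\[
[\cK_Lg]_k=[x_0^LR/C]_k-[x_0^LF_L/C]_k .
\]
The last term is annihilated by $\Pi$, because of (F1) and because $1/C$ contains only nonpositive powers of $x_1,\ldots,x_N$.
\end{proof}

\subsection{Recurrences for the Scattering Phase}\label{sec5.2}
We expand the two-particle scattering phase as
\[
s(y)=\frac{c(1/y)}{c(y)}=\sum_{n\in\mathbb Z}s_ny^{-n}\quad(|y|=1),\qquad\text{and put}\quad \epsilon_n=\sum_{m\geq n}|s_m| .
\]
The $s_n$ decrease rapidly. With $1/c(z)=\sum\tilde c_jz^j$, we have for $n\geq0$
\begin{equation}\label{sc}
s_n=\sum_{j\geq0}c_{n+j}\tilde c_j,\qquad c_n=\sum_{j\geq0}s_{n+j}c_j .
\end{equation}
So $s_n$ and $c_n$ have the same exponential rate of decay as $n\to+\infty$. Moreover, $c$ is a polynomial if and only if $s_n=0$ for all large $n$.

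For $z=(z_1,\ldots,z_{N-1})$ we define homogeneous polynomials $a_m(z)$, $b_m(z)$ of degree $m$ by
\[
\prod_ic(z_i)=\sum_{m\geq0}a_m(z),\qquad \prod_i\frac{1-z_i}{c(z_i)}=\sum_{m\geq0}b_m(z).
\]

\begin{lemma}\label{rec:lem}
For every $M>N$ and every $p$, the polynomial
\begin{equation}\label{rec}
\sum_{m=0}^Ms_{n+m}\,b_m(z)\,a_{M-m}(z)
\end{equation}
has coefficients of size $O(n^{-p}\epsilon_{n+1})$, uniformly for $n\geq1$.
\end{lemma}
\begin{proof}
Put $\Phi_n(z)=\prod_ic(z_i)\sum_{m\geq0}s_{n+m}b_m(z)$, so that \eqref{rec} is the part of $\Phi_n$ of degree $M$. Let $u_j$ be $v$ with $x_j$ set to zero, and let $z^{(j)}=(x_j/x_i)_{i\neq j}$, where $1\leq i\leq N$. With $y=x_0/x_j$, the $j$th term of $\cK_Lv$ is
\[
y^Ls(y)\,u_j\prod_{i\neq j}\frac{c(x_j/x_i)\,(1-yx_j/x_i)}{c(yx_j/x_i)} .
\]
Therefore
\begin{equation}\label{Kv}
[\cK_Lv]_k=\sum_{j=1}^Nx_j^{-k}\,u_j\,\Phi_{L-k}(z^{(j)}).
\end{equation}
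Since $c^{\pm1}$ is smooth, $\sum_m\|b_m\|_{C^p}$ is finite. Hence $\sum_{n\geq L}\|\Phi_n\|_{C^p}=O(\epsilon_L)$.

Let $L\geq2$ and
\[
g'=[\cK_Lv]_{\leq0}=\sum_{k\leq0}\sum_{j=1}^N(x_0/x_j)^k\,u_j\,\Phi_{L-k}(z^{(j)}).
\]
For $k\leq0$, each transposition $\tau_i$ turns $(x_0/x_j)^k$ into a monomial in which $x_0$ has a nonnegative exponent. So every term of $\cK_Lg'$ is a monomial with $x_0$-exponent at least $L$, multiplied by a function whose $C^p$-norm is $O(\|\Phi_{L-k}\|_{C^p})$. It follows that $\|[\cK_Lg']_{\leq1}\|_2=O(L^{-p}\epsilon_L)$. Proposition \ref{obs:prp}, applied to $g=v+g'$, now yields
\[
\|\Pi[\cK_Lv]_1\|_2=O(L^{-p}\epsilon_L).
\]

Take $k=1$ and $L=n+1$ in \eqref{Kv}. In the terms with $j\neq1$ the exponent of $x_1$ is at most $N-1$. So for $M>N$, the part of $[\cK_Lv]_1$ in which $x_1$ has exponent $M-1$ is $x_1^{-1}u_1$ times the polynomial \eqref{rec} at $z^{(1)}$. This part is left unchanged by $\Pi$. Multiplication by $u_1$ is injective on the finite-dimensional space of homogeneous polynomials of degree $M$, and the lemma follows.
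\end{proof}

Suppose that $c$ is not a polynomial. Choose $M>N$ with $c_M\neq0$, and evaluate \eqref{rec} at $z=(1,0,\ldots,0)$. We obtain a polynomial $\beta$ with $\beta(0)=c_M\neq0$ such that
\begin{equation}\label{beta}
\beta(S)s_n=O(n^{-p}\epsilon_n)\qquad\text{for all }p,
\end{equation}
where $S$ is the shift $n\mapsto n+1$.

\begin{lemma}\label{ana:lem}
The radius of convergence $\varrho$ of $c$ is larger than $1$.
\end{lemma}
\begin{proof}
We may assume that $c$ is not a polynomial, so that all $\epsilon_n$ are positive. If $u_n\to0$ and $|q|\geq1$, then $u_n=-\sum_{j\geq0}q^{-j-1}(S-q)u_{n+j}$. As $\epsilon_n$ is nonincreasing, we can therefore remove from $\beta$ all factors $S-q$ with $|q|\geq1$ without affecting \eqref{beta}.

The remaining polynomial has some degree $d$, and all its roots lie in the open unit disc. If $d=0$, summation of \eqref{beta} gives $\epsilon_n=o(\epsilon_n)$, which is absurd. So $d\geq1$. Choose a norm on $\mathbb C^d$ in which the companion matrix has norm $\theta<1$, and put $\epsilon_n'=\sum_{j\geq n}\|(s_j,\ldots,s_{j+d-1})\|$. Then $\epsilon_n'$ is comparable to $\epsilon_n$, and \eqref{beta} gives $\epsilon'_{n+1}\leq(\theta+o(1))\epsilon'_n$. So $s_n$ decays exponentially, and by \eqref{sc} so does $c_n$.
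\end{proof}

\subsection{The Difference Equation}\label{sec5.3}

\begin{proposition}[$q$-Difference Equation]\label{qde:prp}
There are $q\in(-1,1)$ and a real polynomial $\kappa$ such that
\begin{equation}\label{qde}
(1-qz)\,c(z)=\kappa(z)\,c(qz),\qquad (N-1)\deg\kappa\leq N .
\end{equation}
One has $\kappa(0)=1$, and $\kappa$ has no zeros in the closed unit disc. If $q\neq0$, then $\kappa(1/q)\neq0$.
\end{proposition}
\begin{proof}
Suppose first that $c$ is a polynomial of degree $d$. We take $q=0$ and $\kappa=c$, and may assume that $d\geq1$. By \eqref{sc}, $s_d=c_d$ and $\epsilon_{d+1}=0$. Lemma \ref{rec:lem} with $n=d$ gives $a_M=0$ for all $M>N$, that is, $(N-1)d\leq N$.

Now suppose that $c$ is not a polynomial, and choose $r$ with $1/\varrho<r<1$. The sequence $|s_n|r^{-n}$ tends to zero but is not eventually zero. So there are infinitely many $n$ such that $s_n\neq0$ and $|s_{n+m}|\leq r^m|s_n|$ for all $m\geq0$. Along a subsequence of these $n$, the ratios $s_{n+m}/s_n$ converge to numbers $\sigma_m$ with $\sigma_0=1$ and $|\sigma_m|\leq r^m$. For these $n$ we also have $\epsilon_n\leq|s_n|/(1-r)$. Dividing by $s_n$ in Lemma \ref{rec:lem} and passing to the limit, we obtain
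\begin{equation}\label{sigma}
\sum_{m=0}^M\sigma_{i+m}\,b_m\,a_{M-m}=0\qquad(i\geq0,\ M>N).
\end{equation}
In particular $\beta(S)\sigma=0$, so the shifts of $\sigma$ span a finite-dimensional space. This space contains an eigenvector $(q^m)_{m\geq0}$ of $S$. It satisfies \eqref{sigma}, and we have $|q|\leq r$ and $\beta(q)=0$. Since $\beta$ does not depend on $r$ and $\beta(0)\neq0$, letting $r$ decrease to $1/\varrho$ produces such a $q$ with $0<|q|\leq1/\varrho$.

Put $\kappa(z)=(1-qz)c(z)/c(qz)$. For $\sigma_m=q^m$ and $i=0$, the left side of \eqref{sigma} is the part of degree $M$ of $\kappa(z_1)\cdots\kappa(z_{N-1})$. This product is therefore a polynomial of degree at most $N$, which proves \eqref{qde}. By iteration,
\begin{equation}\label{cprod}
c(z)=\prod_{m\geq0}\frac{\kappa(q^mz)}{1-q^{m+1}z}.
\end{equation}
The only possible singularity of $c$ in $|z|\leq1/|q|$ is a pole at $1/q$. As $\varrho\leq1/|q|$, this pole is present, so $\kappa(1/q)\neq0$. Since $c$ is real, this unique singularity is real. Hence $q$ and $\kappa$ are real. The remaining assertions follow from \eqref{qde} and the definition of a $c$-function.
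\end{proof}

\subsection{Proof of Theorem \ref{rig:thm} for $N\geq3$}\label{sec5.4}
Sufficiency is Macdonald's theorem (Section \ref{sec2.3}). Conversely, let $\hD$ be regular and local. By Theorem \ref{fac:thm} it has the form \eqref{cfac}, with a single $c$-function. The Dynkin diagram contains a subdiagram of type $A_3$. By Proposition \ref{levi:prp}, the same $c$-function defines a local weight for $A_3$. Proposition \ref{qde:prp} then gives $2\deg\kappa\leq3$. So $\kappa(z)=1-tz$ with $-1<t<1$, and \eqref{cprod} becomes \eqref{mac-c}. \qed

\section{The Rank-Two Case}\label{sec6}
Let $\R=A_2$, so that $v=x_1-x_2$. By Theorem \ref{fac:thm} and Proposition \ref{qde:prp}, a regular local weight satisfies \eqref{qde} with $\deg\kappa\leq2$. If $\deg\kappa\leq1$ we are in case (a) of Theorem \ref{rig:thm}. If $\deg\kappa=2$ and $q=0$ we are in case (b). The two propositions below therefore complete the proof of that theorem.

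\subsection{The Exceptional Weights}\label{sec6.1}
For $\lambda$ off the walls, the formula used in the next proof is that of the Bernstein-Szeg\H{o} polynomials of \cite{die-maz-ryo}. The point here is that the walls cause no obstruction.

\begin{proposition}[Quadratic $c$-Functions]\label{quad:prp}
If the $c$-function is a polynomial of degree two, then the weight is local for $A_2$.
\end{proposition}
\begin{proof}
We verify Proposition \ref{loc:prp}(ii). For a triple of integers $l=(l_0>l_1>l_2)$, let $A_l=\det(x_i^{l_j})$. The alternant $A_l$ corresponds to the weight $\lambda=(l_0-l_1-1)\omega_1+(l_1-l_2-1)\omega_2$. Weights that are not congruent modulo $\cQ$ are orthogonal, so we need only compare triples $k$ and $l$ with the same sum. For these, $k\leqslant l$ means that $k_0\leq l_0$ and $k_2\geq l_2$. It suffices to find a nonzero combination of the $A_k$ with $k\leqslant l$ that is orthogonal to all $A_k$ with $k\not\geqslant l$.

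If $l_0-l_1\geq2$ and $l_1-l_2\geq2$, let $P$ be the antisymmetrization of $x^l\prod_{i<j}c(x_j/x_i)$, where $x^l=x_0^{l_0}x_1^{l_1}x_2^{l_2}$. All exponents in $P$ lie between $l_2$ and $l_0$. Moreover,
\[
\langle P,A_k\rangle=6\int x^l\,\overline{A_k}\prod_{i<j}c(x_i/x_j)^{-1}.
\]
This vanishes unless $k\geqslant l$, and equals $6$ for $k=l$.

If $\lambda=(L-1)\omega_2$ with $L\geq3$, we take $l=(1,0,-L)$ and $P=\cE_Lv$. The exponents in $P$ lie between $-L$ and $1$, and $[P]_{-L}=v$. In this case $k\not\geqslant l$ means that $k_2>-L$, so Lemma \ref{dual:lem} applies. The weights $(L-1)\omega_1$ are obtained by complex conjugation.

Finally, each of the weights $0,\omega_1,\omega_2$ is the least dominant weight of its class modulo $\cQ$, so for them there is nothing to prove.
\end{proof}

\subsection{Higher-Order Obstructions}\label{sec6.2}

\begin{proposition}[Exclusion]\label{excl:prp}
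If the weight is local for $A_2$ and $q\neq0$ in Proposition \ref{qde:prp}, then $\deg\kappa\leq1$.
\end{proposition}

We assume that $\deg\kappa=2$ and derive a contradiction. For $a\geq1$ put
\[
\chi_a(z)=\frac{c(z)}{c(q^az)}=\prod_{i=0}^{a-1}\frac{\kappa(q^iz)}{1-q^{i+1}z}.
\]
This rational function has $\chi_a(0)=1$ and grows exactly like $z^a$ at infinity.

By \eqref{cprod}, the only singularities of $s(y)$ in $0<|y|\leq1$ are at most simple poles at the points $y=q^a$, $a\geq1$. Let $r_a$ be the residue of $s(y)\,dy/y$ at $q^a$. From \eqref{qde} we get $s(qy)=\chi_1(y)\chi_1(1/qy)s(y)$. With $\theta_a=\kappa(q^a)\kappa(q^{-a-1})$, it follows that
\begin{equation}\label{res}
r_1=\frac{\theta_0}{1-q}\ne0,\qquad r_{a+1}=-\frac{q^a\,\theta_a\,r_a}{(1-q^a)(1-q^{a+1})}\quad(a\geq1).
\end{equation}

Call $g\in\mathcal G$ \emph{admissible} if it is a Laurent polynomial divided by a product of factors $1-q^ax_j/x_0$ with $a\geq1$. For such $g$ put
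\[
T_{1,a}g=\chi_a(x_1/x_2)\,g(x_1;q^ax_1,x_2),\qquad T_{2,a}g=\chi_a(x_2/x_1)\,g(x_2;x_1,q^ax_2).
\]
These are rational functions of $x$ without poles on the torus. With $y=x_0/x_1$, the first term of $\cK_Lg$ is
\[
y^Ls(y)\,\frac{c(x_1/x_2)}{c(yx_1/x_2)}\,g(x_1;yx_1,x_2).
\]
Its only poles in $0<|y|\leq1$ are those of $s$, and the same holds for the second term. We compute Fourier coefficients by moving the contour to $|y|=|q|^{M+1/2}$. For fixed $M\geq 0$ this gives
\begin{equation}\label{shift}
[\cK_Lg]_k=\sum_{a=1}^Mq^{aL}\,r_a\sum_{j=1,2}(q^ax_j)^{-k}\,T_{j,a}g+O\bigl(|q|^{(M+1/2)(L-k)}\bigr),
\end{equation}
uniformly in $L$, in $k$, and in $x$ on the torus.

Starting from $g_0=v$, we define recursively, for $1\leq a\leq m$ and $k\in\mathbb Z$,
\begin{gather*}
\Gamma^m_{j,a}=r_a\,T_{j,a}\,g_{m-a},\qquad Y_{m,k}=\sum_{j,a}(q^ax_j)^{-k}\,\Gamma^m_{j,a},\\
g_m=\sum_{k\leq0}x_0^k\,Y_{m,k}=\sum_{j,a}\frac{\Gamma^m_{j,a}}{1-q^ax_j/x_0}.
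\end{gather*}

\begin{lemma}\label{adm:lem}
Each $g_m$ is admissible. For $m,k\geq1$, the function $Y_{m,k}$ is a Laurent polynomial with all exponents at most $1$.
\end{lemma}
\begin{proof}
Assume the assertions for all indices less than $m$. Then $g_m$ is defined and lies in $\mathcal G$. Put $g=\sum_{i=0}^mq^{iL}g_i$. We apply \eqref{shift} with $M=m-i$ to $g_i$ for $i<m$, and \eqref{small} to $g_m$. For fixed $k\geq1$ and $L\to\infty$ we find, in $L^2$,
\[
[\cK_Lg]_{\leq0}=g-v+o(|q|^{mL}),\qquad [\cK_Lg]_k=\sum_{i=1}^mq^{iL}Y_{i,k}+o(|q|^{mL}).
\]
Proposition \ref{obs:prp} and the induction hypothesis give $\Pi Y_{m,k}=0$. Being homogeneous with exponents at most $1$, the function $Y_{m,k}$ is a Laurent polynomial.

The sequence $k\mapsto Y_{m,k}$ is annihilated by $\prod_{j,a}(1-q^ax_jS)$, where $S$ now shifts $k$. By downward induction, $Y_{m,k}$ is a Laurent polynomial for every $k\in\mathbb Z$. The product $g_m\prod_{j,a}(1-q^ax_j/x_0)$ is a polynomial in $1/x_0$. Its coefficients are finite combinations of the $Y_{m,k}$ with polynomial coefficients. So $g_m$ is admissible.
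\end{proof}

\begin{proof}[Proof of Proposition \ref{excl:prp}]
Fix $x_2\neq0$ and let $x_1\to\infty$. The function $\pi_m=q^mx_1\chi_m(x_1/x_2)$ grows exactly like $x_1^{m+1}$. We claim that
\begin{equation}\label{growth}
\Gamma^m_{1,a}=\gamma^m_a\,\pi_m+O(x_1^m),\qquad \Gamma^m_{2,a}=O\bigl(x_1^{\max(1,m-1)}\bigr),
\end{equation}
where
\[
\gamma^m_m=r_m,\qquad \gamma^m_a=r_a\sum_{b=1}^{m-a}\frac{\gamma^{m-a}_b}{1-q^{a+b}}\quad(a<m).
\]
For $a=m$ this is immediate. For $a<m$ we have
\begin{align*}
\Gamma^m_{1,a}&=r_a\,\chi_a(x_1/x_2)\sum_{b=1}^{m-a}\Bigl(\frac{\Gamma^{m-a}_{1,b}(q^ax_1,x_2)}{1-q^{a+b}}+\frac{\Gamma^{m-a}_{2,b}(q^ax_1,x_2)}{1-q^bx_2/x_1}\Bigr),\\
\Gamma^m_{2,a}&=r_a\,\chi_a(x_2/x_1)\sum_{b=1}^{m-a}\Bigl(\frac{\Gamma^{m-a}_{1,b}(x_1,q^ax_2)}{1-q^bx_1/x_2}+\frac{\Gamma^{m-a}_{2,b}(x_1,q^ax_2)}{1-q^{a+b}}\Bigr).
\end{align*}
Since $\chi_a(z)\chi_{m-a}(q^az)=\chi_m(z)$, the claim follows by induction on $m$.

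For $m\geq2$, equation \eqref{growth} gives
\[
Y_{m,1}=x_1^{-1}\pi_m\sum_{a=1}^mq^{-a}\gamma^m_a+O(x_1^{m-1}).
\]
On the other hand, $Y_{m,1}=O(x_1)$ by Lemma \ref{adm:lem}. The sum over $a$ therefore vanishes. For $m=2$ and $m=3$ this reads
\[
r_2=-\frac{q\,r_1^2}{1-q^2},\qquad r_3=-\frac{q(1+q)\,r_1r_2}{1-q^3}-\frac{q^2r_1^3}{(1-q^2)^2}=-\frac{q^2(1-q)\,r_1r_2}{(1-q^2)(1-q^3)} .
\]
In particular $r_2\neq0$, and comparison with \eqref{res} yields $\theta_0=\theta_1=\theta_2$.

But $\kappa(y)\kappa(1/qy)$ is a polynomial of degree exactly two in $y+1/(qy)$, and this argument takes three distinct values at $y=1,q,q^2$. A polynomial of degree two cannot take the same value at three points. This contradiction proves the proposition, and with it Theorem \ref{rig:thm}.
\end{proof}

\section{Application: Scattering of Discrete Laplacians}\label{sec7}
We first recall the scattering theorem of \cite{die:scattering}. Let $\mathcal F$ be the unitary transform from $l^2(\cP^+)$ to the square-integrable functions on the alcove whose kernel is the complex conjugate of $\hD^{1/2}\delta P_\lambda$. Here $\delta$ is the Weyl denominator. Let $\mathcal F^{(0)}$ be the same transform for $\hD=1$. For a nonconstant real-valued $\hat E\in\mathbb R[m_{\omega_1},\ldots,m_{\omega_N}]$, put $L=\mathcal F^{-1}\hat E\mathcal F$ and $L^{(0)}=(\mathcal F^{(0)})^{-1}\hat E\mathcal F^{(0)}$.

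Suppose that $\hD$ has the form \eqref{cfac}, with $c$-functions that are holomorphic and zero-free on a disc of radius larger than one. By \cite[Theorem 4.2 and Corollary 4.3]{die:scattering}, the strong limits $\Omega_\pm=\lim_{t\to\pm\infty}e^{itL}e^{-itL^{(0)}}$ exist and are unitary. Moreover, $\mathcal F^{(0)}\Omega_+^{-1}\Omega_-(\mathcal F^{(0)})^{-1}$ is multiplication by
\begin{equation}\label{Smat}
\prod_{\alpha\in\R_1^+}\hat s_{|\alpha|}(\langle\alpha,\xi\rangle)^{\operatorname{sign}\langle\alpha,\nabla\hat E(\xi)\rangle},\qquad \hat s_{|\alpha|}(\vartheta)=\frac{c_{|\alpha|}(e^{-i\vartheta})}{c_{|\alpha|}(e^{i\vartheta})}.
\end{equation}
Our results show that the product form assumed there is a consequence of locality.

\begin{corollary}[Locality and Factorized Scattering]\label{scat:cor}
Let $\hD$ be a regular weight whose pseudo Laplacians are difference operators as in Proposition \ref{loc:prp}(iv). Assume that $\hD$ is real-analytic, or that $\R$ is simply laced of rank $N\geq2$. Then the wave operators exist and are unitary, and the scattering matrix has the factorized form \eqref{Smat}.

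If $\R$ is simply laced of rank $N\geq3$, then $L_1,\ldots,L_N$ are the discrete Laplacians of the Macdonald polynomials for some $q,t\in(-1,1)$, and
\[
\hat s(\vartheta)=\frac{(qe^{i\vartheta};q)_\infty\,(te^{-i\vartheta};q)_\infty}{(te^{i\vartheta};q)_\infty\,(qe^{-i\vartheta};q)_\infty}.
\]
\end{corollary}
\begin{proof}
The weight is local by Proposition \ref{loc:prp}, so Theorem \ref{fac:thm} gives \eqref{cfac}. If $\hD$ is real-analytic, the coefficients $\varphi_{|\alpha|,k}$ decay exponentially, so the $c$-functions are holomorphic and zero-free on a larger disc. In the simply laced case the same conclusion, and the last assertion, follow from Theorem \ref{rig:thm}.
\end{proof}

\appendix

\section{Index of Notations}
The symbols are listed by the section in which they first appear.

\smallskip\noindent
Section \ref{sec2}: $\R$, $\R_0$, $\R_1$, $\cP$, $\cP^+$, $\cQ$, $\cQ^+$, $\mathbf T$, $e^\lambda$, $m_\lambda$, $|\delta|^2$, $\hD$, $\Delta$, $p_\lambda$, $P_\lambda$, $L_r$, $(z;q)_\infty$.

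\smallskip\noindent
Sections \ref{sec3} and \ref{sec4}: $\varphi_{|\alpha|}$, $c_{|\alpha|}$, $h$, $\R_J$, $H^2$, $\mathrm P_z$, $D$, $D_J$.

\smallskip\noindent
Section \ref{sec5}: $v$, $[\,\cdot\,]_k$, $\mathcal A_L$, $\mathcal G$, $C$, $\cK_L$, $\cE_L$, $F_L$, $\Pi$, $s(y)$, $s_n$, $\epsilon_n$, $a_m$, $b_m$, $\varrho$, $\kappa$.

\smallskip\noindent
Section \ref{sec6}: $\chi_a$, $r_a$, $\theta_a$, $T_{j,a}$, $\Gamma^m_{j,a}$, $Y_{m,k}$, $g_m$, $\gamma^m_a$.

\smallskip\noindent
Section \ref{sec7}: $\mathcal F$, $\mathcal F^{(0)}$, $\hat E$, $\Omega_\pm$, $\hat s_{|\alpha|}$.

\end{document}
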